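# The communication needed for secret key agreement is uncomputable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multiterminal source model of Csiszár and Narayan, the secrecy capacity and the minimum rate of communication for omniscience can be found efficiently. Characterizing the minimum discussion rate $R_S$ that attains the secrecy capacity has been open since 2004. We show that no algorithm approximates $R_S$, even for eight users, and that $R_S$ has no single-letter formula, even on fixed alphabets. For binary linear sources, deciding whether $R_S$ is at most a given integer is undecidable, and linear discussion can be strictly suboptimal. For hypergraphical sources, in contrast, we determine the whole rate region and prove that the conjectured scheme is optimal.

## 1. Introduction

### The problem

Each user $i$ in a finite set $V$ observes $n$ i.i.d. samples of one component $Z_i$ of a finite-alphabet source. The user also has independent, finite-valued private randomness $U_i$. Put $Y_i=(Z_i^n,U_i)$.

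The users take turns broadcasting messages $F_1,F_2,\dots$, for any finite number of rounds. Each $F_j$ is a function of the sender's $Y_i$ and the earlier messages $F^{j-1}$. Let $F$ be the whole transcript. Logarithms are to base 2.

A tuple $(r_K,(r_i)_{i\in V})$ is *achievable* if there are protocols and keys $K\in\mathcal K$ such that, as $n\to\infty$:

- user $i$ sends at most $nr_i+o(n)$ bits;
- every user recovers $K$ from $(Y_i,F)$ with error probability tending to zero;
- both $\log|\mathcal K|$ and $H(K|F)$ equal $nr_K+o(n)$.

The achievable region is closed, and Fano's inequality gives $H(K|Y_i,F)=o(n)$.

Let $C_S(R)$ be the largest key rate achievable with $\sum_i r_i\le R$, and let $C_S=\max_R C_S(R)$. The *communication complexity* is
$$R_S=\min\{R:C_S(R)=C_S\}.$$

Csiszár and Narayan [2] proved $C_S=H(Z_V)-R_{CO}$, where $R_{CO}$ is the least rate that lets every user learn the whole source. Ding, Chan, Zhou, Kennedy and Sadeghi [1] compute $R_{CO}$ and an optimal rate vector in polynomial time. But omniscience gives only the bound $R_S\le R_{CO}$, and [2] left the determination of $R_S$ open.

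### Previous results

For two users there are multi-letter characterizations, due to Tyagi [3] and to Liu, Cuff and Verdú [4]. For more users there are bounds and conditions for $R_S=R_{CO}$ [5, 6, 7]. Exact solutions are known for pairwise independent networks [6] and minimally connected hypergraphs [8]. A computable single-letter characterization is posed as an open problem in [6].

Two classes of sources had conjectured answers.

- A source is *hypergraphical* if there are independent variables $X_e$, indexed by the edges of a hypergraph on $V$, with $Z_i=(X_e:i\in e)$. Mukherjee, Chan, Kashyap and Zhou [9] conjectured that it is optimal to discard a fraction of each edge and then attain omniscience. The one-shot problem with linear discussion was solved by Courtade and Halford [10].
- A source is *linear* if each $Z_i$ is a linear function of one uniform vector over a finite field. Chan, Kashyap, Vippathalla and Zhou [11] showed that omniscience of a linearly reduced source is optimal among one-shot linear protocols. They conjectured that this extends to $R_S$.

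Undecidability is known for exact feasibility questions about network codes and entropy vectors with an unbounded number of variables (Li [12], Kühne and Yashfe [13], Yashfe [14]). Those theorems do not rule out approximating a rate. Sun [15] showed that linear rank cones are not semialgebraic, which does not rule out formulas involving logarithms.

### New results

**Theorem 1.** No algorithm, given an eight-user source with rational probabilities, outputs a number within 1 of $R_S$. The same holds for $C_S(R)$, with an integer $R$ as part of the input.

By a *single-letter formula* we mean a finite expression built from entropies of the source and of auxiliary variables with bounded alphabets. It may use arithmetic, equality and inequality constraints, and nested suprema and infima. Formulas using a fixed number of source letters are included.

**Theorem 2.** There are eight-user sources $Z^\theta$, for real $\theta\ge1$, on fixed alphabets and with probabilities that are rational functions of $\theta$, such that $C_S=126$ and
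$$R_S(Z^\theta)\ge176,\quad\text{with equality if and only if }\theta\text{ is an integer.}$$
Consequently no single-letter formula gives $R_S$ on these alphabets.

**Theorem 3.**

(a) For eight-user linear sources over $\mathbb F_2$, it is undecidable whether $R_S$ is at most a given integer.

(b) There is a ten-user linear source over $\mathbb F_2$ with $R_S=13$ for which the infimum of the rates of linear discussions attaining $C_S$ exceeds 13.

Part (b) refutes the conjecture of [11]. The last theorem proves the conjecture of [9]. It also allows helpers: only the users in a set $A\subseteq V$, with $|A|\ge2$, must recover the key.

**Theorem 4.** For a hypergraphical source, a nonnegative tuple $(r_K,(r_i))$ is achievable if and only if there are $0\le x_e\le H(X_e)$ and $0\le\rho_i\le r_i$ with
$$r_K\le\sum_e x_e-\sum_i\rho_i,\qquad \sum_{e\subseteq B}x_e\le\sum_{i\in B}\rho_i\quad\text{for all }B\subseteq V\text{ with }A\not\subseteq B.$$
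Hence $C_S(R)$ and $R_S$ are given by linear programs of polynomial size.

The proof of Theorem 1 has three steps. Section 2 reduces a broadcast source coding problem to key agreement. Section 3 uses the polynomial Freiman–Ruzsa theorem [16] to turn any near-optimal protocol into a solution of prescribed matrix equations, up to small rank errors. Section 4 uses random coefficients to force those matrices to be close to permutations. We can then apply the undecidability theorem behind the refutation of the Aldous–Lyons conjecture [17, 18].

Throughout, $\mathbb F=\mathbb F_2$ and $\operatorname{rk}$ denotes rank over $\mathbb F$.

## 2. From broadcast problems to secret keys

We use a version of computation broadcast [19] with random states. A *broadcast problem* has three independent variables:

- a common state $\sigma$, with law $\pi$ on a finite set $\Sigma$;
- data $X$, uniform on $\mathbb F^d$;
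- a private state $\omega$, uniform on $\mathbb F^b$.

Receiver $g\in\{1,\dots,p\}$ *knows* $B_g$ and *wants* $A_g\in\mathbb F^{t_g}$. For $g<p$ these are fixed linear functions of $X$. For $g=p$ they are linear functions of $X$ with coefficients depending on $(\sigma,\omega)$, and $B_p$ also includes $\omega$. Put $t=\sum_g t_g$.

Given a word $\boldsymbol\sigma\in\Sigma^n$, these functions act letter by letter on $(\mathbb F^d\times\mathbb F^b)^n$. A subset $S$ is *good* for $\boldsymbol\sigma$ if, for every $g$, the value of $B_g$ determines the value of $A_g$ on $S$. The *type* of a word is its empirical distribution. Distances between types are in $\ell_1$.

Take further independent uniform variables $T_g\in\mathbb F^{t_g}$ and $P\in\mathbb F^{d+t+1}$, and put $T=(T_1,\dots,T_p)$. The *associated source* has $p+3$ users:

| User | Observation |
|---|---|
| user 0 | $T$ |
| listener | $\sigma,\ P$ |
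| encoder | $\sigma,\ P,\ X$ |
| receiver $g$ | $\sigma,\ P,\ B_g,\ A_g+T_g$ |

**Proposition 5.** The associated source has $C_S=t$. Moreover:

(a) If $\boldsymbol\sigma\in\Sigma^n$ has type $\pi$ and $S_0\times\mathbb F^{bn}$ is good for it, then $R_S\le t+d-\frac1n\log|S_0|$.

(b) If $\varepsilon>0$ and $C_S(R)\ge t-\varepsilon$, then for arbitrarily large $n$ there are a word $\boldsymbol\sigma\in\Sigma^n$ of type within $\varepsilon$ of $\pi$ and a good set $S$ with
$$\tfrac1n\log|S|\ge t+d+b-R-(2p+2)\varepsilon.$$

*Proof of achievability.* Suppose the encoder has a message of rate $\rho\le d+1$ from which each receiver can recover what it wants. The encoder sends this message. Each receiver then computes and sends its $T_g$. All messages are encrypted with disjoint parts of the pad $P$. Every user learns $T$, and the transcript is independent of $T$. Thus
$$C_S(t+\rho)\ge t.\tag{1}$$
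Sending $X$ itself shows that $C_S\ge t$.

For (a), take block length $N\to\infty$. With probability tending to one, all but $o(N)$ letters can be grouped into copies of $\boldsymbol\sigma$. Let $S'$ be the product of the corresponding copies of $S_0$, with zeros on the remaining letters. By linearity, $B_g$ determines $A_g$ on every translate of $S'$, for every value of the private states. A random choice of $O(N)2^{dN}/|S'|$ translates covers $\mathbb F^{dN}$ with positive probability. Fix such a cover, and let the encoder name a translate containing its data. This message has rate $d-\frac1n\log|S_0|+o(1)$.

*Proof of the converse.* Consider protocols with key rate $r_K\ge t-\varepsilon$ and total rate at most $R$. Here $X,T,\dots$ denote blocks of $n$ letters. If $F_j$ is a function of $(Y,F^{j-1})$, then for any $Y'$ and $D$,
$$I(Y;Y'|D,F^j)=I(Y;Y'|D,F^{j-1})-I(F_j;Y'|D,F^{j-1}).\tag{2}$$

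*Step 1: user 0 reveals little, and the listener learns $T$.* Let $Y_L$ be the listener's variable. Let $Y_*$ collect all $Y_i$ with $i\ne0$, and put
$$\Delta=\sum_{j\text{ sent by user }0}I(F_j;Y_*|F^{j-1}).$$
Fano's inequality and (2) give
$$nr_K-o(n)\le I(Y_0;Y_L|F)\le I(Y_0;Y_*|F)\le nt-\Delta.$$
In particular, $C_S\le t$. Since $I(Y_0;Y_*|T)=0$, equation (2) also gives $I(Y_0;Y_*|T,F)=0$. Hence
$$I(Y_0;Y_L|F)=I(T;Y_L|F)\le nt-H(T|Y_L,F).$$
Therefore
$$\Delta\le\varepsilon n+o(n),\qquad H(T|Y_L,F)\le\varepsilon n+o(n).\tag{3}$$

*Step 2: the transcript serves each receiver.* Fix $g$ and put $D=(Y_L,B_g)$. Let $Y_{-g}$ collect the variables of all users other than 0 and receiver $g$. Because $T_g$ masks $A_g$, we have $I(Y_g;Y_{-g}|D)=0$.

Follow $I(Y_g;Y_{-g}|D,F^j)$ as $j$ increases. By (2), a message from a user other than 0 cannot increase it. A message from user 0 increases it by at most
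$$I(F_j;Y_{-g}|Y_g,D,F^{j-1})\le I(F_j;Y_*|F^{j-1}).$$
Its final value is therefore at most $\Delta$. Now $A_g$ is a function of $(Y_{-g},D)$, and also of $(Y_g,T)$. So
$$H(A_g|D,F)\le I(Y_g,T;Y_{-g}|D,F)\le2\varepsilon n+o(n).\tag{4}$$

*Step 3: extracting a good set.* Put $W=(\sigma,P,(U_i)_i,F)$ and
$$\Theta(w)=H(X,\omega|W=w)-\sum_gH(A_g|B_g,W=w).$$
We have
$$nR+o(n)\ge I(X,\omega,T;F|\sigma,P,(U_i)_i)=n(d+b+t)-H(X,\omega,T|W).$$
Together with (3) and (4), this yields
$$\mathbb E\,\Theta(W)\ge n\bigl(t+d+b-R-(2p+1)\varepsilon\bigr)-o(n).\tag{5}$$
Since $|\Theta|=O(n)$, words of atypical type contribute $o(n)$. Thus some $w$ satisfies the same bound and has a state word of type within $\varepsilon$ of $\pi$. Fix it, and let the following probabilities and entropies be conditional on $W=w$.

Take $h$ independent copies of $(X,\omega)$ and a small $\delta>0$. Keep the sequences that satisfy both conditions below:

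- their probability is at most $2^{-h(H(X,\omega)-\delta)}$;
- for every $g$, the conditional probability of their $A_g$ given their $B_g$ is at least $2^{-h(H(A_g|B_g)+\delta)}$.

For large $h$, the law of large numbers shows that at least $2^{h(H(X,\omega)-\delta)-1}$ sequences are kept. Over each value of $B_g$, number the values of $A_g$ that occur. At most $2^{h(H(A_g|B_g)+\delta)}$ numbers are needed.

The sequences with the most frequent $p$-tuple of numbers form a good set for the state word repeated $h$ times. Its size is at least $2^{h(\Theta(w)-(p+1)\delta)-1}$. This proves (b). ∎

## 3. Encoding matrix equations with eight users

A *system* has unknowns $x_1,\dots,x_k$, the convention $x_0=1$, and expressions
$$Q_\ell=\lambda_\ell\Bigl(\sum_{i,j=0}^k x_i\,c_{\ell ij}\,x_j\Bigr)\nu,\qquad \ell=1,\dots,m.$$
The coefficients $\lambda_\ell$ and $c_{\ell ij}$ are $\mathbb F$-valued functions of $(\sigma,\omega)$. The factor $\nu$ is either the constant 1 or the first bit of $\omega$.

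On state words of length $n$, each coefficient becomes an $n\times n$ diagonal matrix. An *assignment* at $\boldsymbol\sigma$ is a choice of $n\times n$ matrices $x_i$ that does not depend on the private states. Its *error* is
$$\frac1n\,\mathbb E_\omega\sum_\ell\operatorname{rk}Q_\ell.$$
If a matrix $Q$ does not depend on $\omega$, then writing $Q=Q\nu+Q(1+\nu)$ shows that
$$\operatorname{rk}Q\le2\,\mathbb E\operatorname{rk}(Q\nu).\tag{6}$$

Given a small parameter $\eta$, write $Q\approx Q'$ if $\operatorname{rk}(Q-Q')=O(\eta n)$. This relation respects sums and products. We may therefore use equations of any degree with constant coefficients, by naming intermediate products with new unknowns. All implied constants in Sections 3 and 4 are computable from the equations.

**Theorem 6.** Given a system, put $a=m(k+1)$, $t=5a-k+m$ and $R_0=t+2a$. One can construct a five-receiver broadcast problem and compute a constant $C$ with the following properties. For every $\pi$, the associated eight-user source has $C_S=t$ and $R_S\ge R_0$, and:

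(a) If some word of type $\pi$ has an assignment of error zero, then $R_S=R_0$. If there are no states, assignments of arbitrarily small error suffice.

(b) If $0<\varepsilon<1$ and $C_S(R_0+\varepsilon)\ge t-\varepsilon$, then some word of type within $\varepsilon$ of $\pi$ has an assignment of error at most $C\sqrt\varepsilon$.

### Linearization

For subsets of a finite $\mathbb F$-vector space, let $E(\Gamma,\Gamma')$ count the solutions of $\gamma_1+\gamma_1'=\gamma_2+\gamma_2'$ with $\gamma_i\in\Gamma$ and $\gamma_i'\in\Gamma'$. We use two theorems, for $L\ge2$.

- **Balog–Szemerédi–Gowers** (see [20]). If $E(\Gamma,\Gamma)\ge|\Gamma|^3/L$, then some $\Gamma_0\subseteq\Gamma$ has $|\Gamma_0|\ge|\Gamma|/L^{O(1)}$ and $|\Gamma_0+\Gamma_0|\le L^{O(1)}|\Gamma_0|$.
- **Polynomial Freiman–Ruzsa** (Gowers, Green, Manners and Tao [16]). If $|\Gamma_0+\Gamma_0|\le L|\Gamma_0|$, then $\Gamma_0$ is covered by at most $2L^{12}$ cosets of a subspace of size at most $|\Gamma_0|$.

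The next lemma adapts their standard use in linearity testing [21].

**Lemma 7.** Let $G$ be an $\mathbb F$-vector space of size $M$. Let $S\subseteq G^4$ consist of at least $M^2/L$ points $(u,f,u',f')$. Suppose that, on $S$, $u$ determines $f$, $u'$ determines $f'$, and $u+u'$ determines $f+f'$. Then for some linear $\Phi:G\to G$, a coset of
$$\Lambda_\Phi=\{(u,\Phi u,u',\Phi u'):u,u'\in G\}$$
contains at least $M^2/L^{O(1)}$ points of $S$.

*Proof.* Delete the points whose $u$ occurs fewer than $M/(2L)$ times. At least half of $S$ remains. Let $\Gamma$ and $\Gamma'$ be the sets of remaining pairs $(u,f)$ and $(u',f')$. Both have size at most $M$, and $(u+u',f+f')$ takes at most $M$ values on $S$. Cauchy–Schwarz gives
$$E(\Gamma,\Gamma')\ge\frac{M^3}{4L^2},\qquad E(\Gamma,\Gamma')^2\le E(\Gamma,\Gamma)E(\Gamma',\Gamma')\le E(\Gamma,\Gamma)M^3.$$
Thus $|\Gamma|^3\ge E(\Gamma,\Gamma)\ge M^3/L^{O(1)}$. By the two theorems, there is a subspace $H\subseteq G^2$ with $|H|\le M$, one of whose cosets contains at least $M/L^{O(1)}$ points of $\Gamma$.

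These points have distinct first coordinates, so $H_0=H\cap(0\times G)$ has size at most $L^{O(1)}$. Extend a complement of $H_0$ in $H$ to the graph of a linear map $\Phi$. On the coset, $f+\Phi u$ takes only $|H_0|$ values. It is therefore constant on at least $M/L^{O(1)}$ points of $\Gamma$. By the initial deletion, it is constant on a set $S'\subseteq S$ of size at least $M^2/L^{O(1)}$.

On $S'$, the quantity $z=f'+\Phi u'$ is a function of $u'$, and also a function of $u+u'$. Let $S'_z$ be its level sets. Let $b_z$ and $c_z$ count the values of $u'$ and of $u+u'$ on $S'_z$. Then $|S'_z|\le b_zc_z$, and both $\sum b_z$ and $\sum c_z$ are at most $M$. Hence $\sum_z|S'_z|^{1/2}\le M$, so some $S'_z$ has size at least $(|S'|/M)^2$. This set lies in one coset of $\Lambda_\Phi$. ∎

For linear maps $A,B$ and a subspace $\Lambda$, define the *defect*
$$\delta=\dim A(\Lambda\cap\ker B)=\operatorname{rk}(A,B)|_\Lambda-\operatorname{rk}B|_\Lambda.$$
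It has two elementary properties.

**(D1)** A subset of a coset of $\Lambda$ on which $B$ determines $A$ has at most $2^{-\delta}|\Lambda|$ points. Indeed, $A$ splits each fibre of $B$ into $2^\delta$ equal parts.

**(D2)** $B$ determines $A$ on a subspace of $\Lambda$ of codimension $\delta$. Take a complement of $\Lambda\cap\ker B$ in $\Lambda$ and add $\Lambda\cap\ker B\cap\ker A$.

### Proof of Theorem 6

Let $X=(u,f,u',f')\in(\mathbb F^a)^4$, so that $d=4a$. Index coordinates by $\mathbb Z_a$, and put $(u^+)_q=u_{q-1}$. The first four receivers are:

| Receiver | Knows | Wants |
|---|---|---|
| 1 | $u$ | $f$ |
| 2 | $u'$ | $f'$ |
| 3 | $u+u'$ | $f+f'$ |
| 4 | $u^++u'$ | $f^++f'$ |

Every element of $\mathbb Z_a$ is uniquely of the form $\ell(k+1)-i$ with $1\le\ell\le m$ and $0\le i\le k$. Receiver 5 knows
$$\omega,\qquad(1+\nu)u_0,\qquad u_q\ \ (q\ne0),\qquad u'_{\ell(k+1)-i}+\sum_{j=0}^kc_{\ell ij}f_j\ \ (\text{all }\ell,i).$$
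It wants
$$f_0+u_0,\qquad f_q\ \ (k<q<a),\qquad\lambda_\ell f'_{\ell(k+1)}\ \ (\text{all }\ell).$$

The receivers want $5a-k+m=t$ bits in total. On a good set, $(u,u',\omega)$ determines the point, so its size is at most $2^{(2a+b)n}$. Proposition 5 now gives $C_S=t$ and $R_S\ge R_0$.

Put $G=(\mathbb F^n)^a$, and write a linear map $\Phi:G\to G$ in $n\times n$ blocks $\Phi_{q,q'}$. On $\Lambda_\Phi$, the first three receivers have defect zero. The fourth has defect $\delta_4$ equal to the rank of the block matrix
$$(\Phi_{q,q'+1}+\Phi_{q-1,q'})_{q,q'}.\tag{7}$$
For fixed $\omega$, the kernel of what receiver 5 knows is parametrized by $v\in\mathbb F^n$ as follows:
$$u=(\nu v,0,\dots,0),\qquad f_q=\Phi_{q,0}\nu v,\qquad u'_{\ell(k+1)-i}=\sum_jc_{\ell ij}f_j.\tag{8}$$
Denote its defect by $\delta_5(\omega)$. Suppose that
$$\Phi_{q,q'}=x_{q-q'},\qquad x_0=1,\qquad x_q=0\ \ (k<q<a).\tag{9}$$
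Then $\delta_4=0$. On (8), the first two groups of wanted quantities vanish, and $\lambda_\ell f'_{\ell(k+1)}=Q_\ell v$.

*Part (a).* Given an assignment, define $\Phi$ by (9). Then $\delta_5(\omega)\le\sum_\ell\operatorname{rk}Q_\ell$. If the error is zero, $\Lambda_\Phi\times\mathbb F^{bn}$ is good, and Proposition 5(a) gives $R_S\le R_0$. If there are no states and the error is $\eta$, then (D2) gives a good subspace of dimension at least $(2a-\eta)n$. Hence $R_S\le R_0+\eta$.

*Part (b).* Proposition 5(b) gives $n\ge1/\varepsilon$, a word of the required type, and a good set $S$ with $|S|\ge2^{(2a+b-13\varepsilon)n}$. Put $M=2^{an}$ and $L=2^{13\varepsilon n+1}$.

Call a point of $G^4$ *heavy* if it occurs in $S$ with at least $2^{bn}/L$ values of $\omega$. At most $M^2$ points of $G^4$ occur at all, so at least $M^2/L$ are heavy. By Lemma 7, a coset of some $\Lambda_\Phi$ contains $M^22^{-O(\varepsilon n)}$ heavy points. Apply (D1) to receiver 4, and to receiver 5 for each $\omega$. This gives
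$$\delta_4=O(\varepsilon n),\qquad\mathbb E_\omega2^{-\delta_5(\omega)}\ge2^{-O(\varepsilon n)}.$$

Changing one letter of $\omega$ changes each of the two ranks defining $\delta_5$ by at most $d$. Put $\mu=\mathbb E\,\delta_5$. McDiarmid's bounded differences inequality gives
$$\mathbb E\,2^{-\delta_5}\le2^{-\mu/2}+\Pr(\delta_5\le\mu/2)\le2^{-\mu/2}+e^{-\mu^2/(8d^2n)}.$$
Hence $\mu=O(\sqrt\varepsilon\,n)$.

Take $\eta=\sqrt\varepsilon$. By (7), $\Phi_{q,q'}\approx\Phi_{q-q',0}$. On (8), each wanted quantity is a linear function of $v$ of rank at most $\delta_5(\omega)$. By (6), it follows that $\Phi_{0,0}\approx1$, and that $\Phi_{q,0}\approx0$ for $k<q<a$.

Thus (9) holds up to $\approx$ for the assignment $x_i=\Phi_{i,0}$, $1\le i\le k$. The last group of wanted quantities then gives $\operatorname{rk}Q_\ell\le\delta_5(\omega)+O(\eta n)$ for every $\omega$. Taking expectations completes the proof. ∎

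## 4. Uncomputability

### Testing for diagonal and permutation matrices

For $J\subseteq[n]$, let $e_J$ be the diagonal projection onto the coordinates in $J$. Write $\Psi[I,J]$ for a submatrix. For an $n\times n$ matrix $\Psi$ and a uniformly random $J$, put
$$\partial(\Psi)=\mathbb E_J\operatorname{rk}\Psi[J^c,J]=\mathbb E_J\operatorname{rk}\bigl((1+e_J)\Psi e_J\bigr).$$
For adjacency matrices this is the average cut-rank [22], where the averaging step below is familiar.

**Lemma 8.** Some diagonal matrix $D$ satisfies $\operatorname{rk}(\Psi-D)\le20\,\partial(\Psi)$.

*Proof.* Choose a largest nonsingular submatrix $\Psi[I_0,J_0]$ with $I_0\cap J_0=\emptyset$, and let its size be $r$. A random $J$ cuts it into four identically distributed blocks. Their ranks sum to at least $r$, and one of them lies in $\Psi[J^c,J]$. Thus $r\le4\partial(\Psi)$.

Consider the matrix $\Psi-\Psi[\cdot,J_0]\,\Psi[I_0,J_0]^{-1}\,\Psi[I_0,\cdot]$. By maximality, its $(i,j)$ entry vanishes whenever $i\ne j$ and $i,j\notin I_0\cup J_0$. So it is diagonal outside $2r$ rows and $2r$ columns. Hence $\Psi$ is within rank $5r$ of a diagonal matrix. ∎

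**Lemma 9.** Let $\Psi$ be invertible, and put $\kappa=\mathbb E_J\,\partial(\Psi e_J\Psi^{-1})$. Then some permutation matrix $\Pi$ satisfies $\operatorname{rk}(\Psi-\Pi)=O(\kappa)$, with an absolute constant.

*Proof.* Let $\varphi(J)$ be the set of indices of rows of $\Psi[\cdot,J]$ that are not spanned by the earlier rows. Then $|\varphi(J)|=|J|$, and $J\subseteq J'$ implies $\varphi(J)\subseteq\varphi(J')$. Put
$$\beta(J)=\operatorname{rk}\Psi[\varphi(J)^c,J].$$

*Step 1: $\mathbb E\,\beta(J)=O(\kappa)$.* By Lemma 8, for each $J$ there is a set $S=S(J)$ such that the numbers $\kappa_J=\operatorname{rk}(\Psi e_J+e_S\Psi)$ have mean at most $20\kappa$. We have
$$|S|\le|J|+\kappa_J,\qquad\operatorname{rk}\Psi[S^c,J]\le\kappa_J.$$
The rows of $\Psi[\varphi(J),J]$ are independent, so $|\varphi(J)\setminus S|\le\kappa_J$. It follows that $|S\setminus\varphi(J)|\le2\kappa_J$, and hence $\beta(J)\le3\kappa_J$.

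*Step 2: $\varphi$ is nearly balanced.* Let $y_j=1$ if $j\in J$, and $y_j=-1$ otherwise. Likewise let $\varphi_i=\pm1$ record whether $i\in\varphi(J)$. Put $\mu_i=\mathbb E\,\varphi_i$.

The rows of $\Psi$ outside $\varphi(J)\cup\varphi(J^c)$ are independent, so there are at most $\beta(J)+\beta(J^c)$ of them. Since $|\varphi(J)|+|\varphi(J^c)|=n$, equally many indices lie in both sets. Therefore
$$\sum_i\mu_i^2\le\sum_i|\mu_i|\le\sum_i\Pr\bigl(\varphi_i(J)=\varphi_i(J^c)\bigr)\le4\,\mathbb E\,\beta(J)=O(\kappa).$$

*Step 3: $\varphi$ is nearly induced by a permutation.* Put $q_{ij}=\mathbb E\,\varphi_iy_j$. Each $\varphi_i$ is a monotone Boolean function, so $q_{ij}\ge0$ is the influence of coordinate $j$ on $\varphi_i$. The Fourier formula for total influence and Parseval's identity [23] give
$$\sum_jq_{ij}=\sum_{I\subseteq[n]}|I|\,\widehat{\varphi_i}(I)^2\ge2(1-\mu_i^2)-\sum_jq_{ij}^2.$$
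Since $\sum_i\varphi_i=\sum_jy_j$, we have $\sum_iq_{ij}=1$ for every $j$. Choose $i(j)$ to maximize $q_{ij}$. Summing the last inequality over $i$ gives
$$\sum_jq_{i(j)j}\ge\sum_{i,j}q_{ij}^2\ge n-2\sum_i\mu_i^2=n-O(\kappa).$$

Thus all but $O(\kappa)$ indices $j$ have $q_{i(j)j}>1/\sqrt2$. By Parseval's identity, $j\mapsto i(j)$ is injective on those indices. Extend it from them to a permutation $\tau$. Then
$$\mathbb E\,|\varphi(J)\,\triangle\,\tau(J)|=\tfrac12\sum_j(1-q_{\tau(j)j})=O(\kappa).$$

*Step 4.* Let $\Pi$ be the matrix of $\tau$. Steps 1 and 3 give
$$\partial(\Pi^{-1}\Psi)=\mathbb E\operatorname{rk}\Psi[\tau(J)^c,J]=O(\kappa).$$
By Lemma 8, the invertible matrix $\Pi^{-1}\Psi$ is within rank $O(\kappa)$ of a diagonal matrix. That diagonal matrix has only $O(\kappa)$ zeros on its diagonal, so it is within rank $O(\kappa)$ of the identity. ∎

### Proof of Theorem 1

Let $\mathcal W$ be a finite subset of a finitely generated free group, and let $\mathcal D$ be a family of subsets of $\mathcal W$. In an action of the group, call a point *accepted* if the set of words in $\mathcal W$ that fix it belongs to $\mathcal D$.

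**Theorem** (Bowen, Chapman, Lubotzky and Vidick [17, §7]; Bowen, Chapman and Vidick [18]). From a Turing machine one can compute a free group, a pair $(\mathcal W,\mathcal D)$ and a rational $\gamma>0$ with the following properties. If the machine halts, some action on a nonempty finite set has every point accepted. Otherwise, in every finite action, at least a fraction $\gamma$ of the points are not accepted.

Their subgroup test samples one of finitely many such conditions. Imposing all of them at once gives the form stated here.

A *colour* is a pair $c=(A,\chi)$ with $A\in\mathcal D$ and $\chi:\mathcal W\to\{1,2,3\}$. Take unknowns $g,\bar g$ for each generator and an unknown $p_c$ for each colour. Evaluate words with $\bar g$ in place of $g^{-1}$. Consider the equations $g\bar g=1$ and
$$\sum_cp_c=1,\qquad p_cw=p_c\ \ (w\in A),\qquad p_cwp_c=0\ \ (w\in\mathcal W\setminus A),\tag{10}$$
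for all $c=(A,\chi)$.

There is no common state, and the private state is $\omega=(\nu,\nu')\in\mathbb F^2$. Make the equations quadratic and multiply each on the right by $\nu$. Add the expressions
$$(1+\nu)\,p_c\,\nu,\qquad(1+\nu)\,g\,\nu'\,\bar g\,\nu.\tag{11}$$
This is a system in the sense of Section 3. Apply Theorem 6 to it.

*Suppose the machine halts.* Take an action with every point accepted. For each $w\in\mathcal W$, properly 3-colour the nontrivial cycles of $w$. Give each point the colour $(A,\chi)$, where $A$ is the set of words fixing it and $\chi$ records these 3-colourings.

Let $g,\bar g$ be the permutation matrices of the generators and their inverses. Let $p_c$ project onto the points of colour $c$. Then (10) holds. The expressions (11) vanish for every $\omega$, because $p_c$ and $g\nu'g^{-1}$ are diagonal. So $R_S=R_0$ and $C_S(R_0)=t$.

*Suppose the machine does not halt.* Consider an assignment of error at most $\eta$. By (6), the equations $g\bar g=1$ and (10) hold up to $\approx$. After changes of rank $O(\eta n)$, we may assume that each $g$ is invertible and that $\bar g=g^{-1}$. By (11) and Lemmas 8 and 9, further changes of rank $O(\eta n)$ make every $p_c$ diagonal and every $g$ a permutation matrix.

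For each equation in (10), the difference of the two sides still has rank $O(\eta n)$. It now has at most two nonzero entries in each row and column. In such a matrix, at least a third of the nonzero rows can be chosen with disjoint supports. Hence only $O(\eta n)$ rows are nonzero.

So all the equations (10) hold exactly in row $j$, for all but $O(\eta n)$ points $j$. For such a point, some $c=(A,\chi)$ has $(p_c)_{jj}=1$. The other two equations then say that the words fixing $j$ are exactly those in $A$. Thus $j$ is accepted.

It follows that $\gamma\le C'\eta$ for a computable constant $C'$. Choose a rational $\varepsilon\in(0,1)$ with $C'C\sqrt\varepsilon<\gamma$. Theorem 6(b) gives $C_S(R_0+\varepsilon)<t-\varepsilon$. In particular,
$$R_S>R_0+\varepsilon,\qquad C_S(R_0)<t-\varepsilon.$$

Finally, treat $\lceil3/\varepsilon\rceil$ independent samples as a single letter. This multiplies all rates by $\lceil3/\varepsilon\rceil$, so both gaps become at least 3. Approximating either quantity within 1 would then decide the halting problem. ∎

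By (1), the same instances give a result that involves neither secrecy nor interaction.

**Corollary 10.** No algorithm approximates to a given precision the optimal rate of an i.i.d. finite-alphabet source coding problem with one encoder and five decoders, where each decoder has side information and must recover a function of the source and its side information with vanishing block error.

Indeed, the optimal broadcast rate is $2a$ if the machine halts, and at least $2a+\varepsilon$ otherwise.

## 5. No single-letter formula: proof of Theorem 2

We detect the integers by a sequence of chords of a conic, a device also used for graph densities by Hatami and Norine [24]. Put
$$y=\frac2{\theta+1},\qquad z=\frac2{\theta(\theta+1)}.$$
Let the common state $\sigma=(e_1,e_2)$ equal $(0,0)$, $(1,0)$ and $(1,1)$ with probabilities $1-y$, $y-z$ and $z$. There is no private state. Consider the system
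$$e_1s=se_1,\quad\beta s=s\beta,\quad s=\alpha\beta,\quad e_1\beta=0,\quad sw=e_1+e_2\tag{12}$$
in the unknowns $s,\alpha,\beta,w$. Here $k=4$ and $m=5$, so Theorem 6 gives a source $Z^\theta$ with $t=126$ and $R_0=176$.

*Suppose $\theta=N$ is an integer.* Take $n=N(N+1)/2$ and a basis $v_{i,j}$, for $0\le j<i\le N$. Read vectors with indices outside this range as zero. Define
$$sv_{i,j}=v_{i,j+1},\qquad\beta v_{i,j}=v_{i-1,j},\qquad\alpha v_{i,j}=v_{i+1,j+1}.$$
Let $wv_{N,j}=v_{N,j-1}$, and let $w$ kill the other basis vectors. Let $e_1$ project onto the vectors $v_{N,j}$, and let $e_2$ project onto $v_{N,0}$.

These matrices satisfy (12). The projections have ranks $N=yn$ and $1=zn$, so they come from a state word of the correct type. Hence $R_S=176$.

*Suppose $R_S=176$.* For every $\varepsilon\in(0,1)$, Theorem 6(b) gives a solution of (12) up to $\approx$, with $\eta=\sqrt\varepsilon$. The ranks of $e_1$ and $e_2$ are within $\varepsilon n$ of $yn$ and $zn$. Fix $j\ge0$, and allow implied constants to depend on $j$.

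We have $s^{j+1}\approx\alpha s^j\beta$ and $e_1s^j\beta\approx0$. The Frobenius rank inequality states that
$$\operatorname{rk}(e_1s^j)+\operatorname{rk}(s^j\beta)\le\operatorname{rk}s^j+\operatorname{rk}(e_1s^j\beta).$$
It therefore gives
$$\operatorname{rk}(e_1s^j)\le\operatorname{rk}s^j-\operatorname{rk}s^{j+1}+O(\eta n).\tag{13}$$
On the other hand, $e_1s^j\approx e_1s^je_1\approx e_1s^{j+1}w+e_1s^je_2$. By induction,
$$\operatorname{rk}(e_1s^j)\ge(y-jz)n-O(\eta n).\tag{14}$$

Put $h=\lceil\theta\rceil$. Sum (13) and (14) over $0\le j<h$, divide by $n$, and let $\varepsilon\to0$. We obtain
$$0\ge hy-\binom h2z-1=\frac z2(h-\theta)(\theta-h+1).$$
The right side is positive unless $\theta$ is an integer. This proves the first assertion.

On fixed alphabets, any single-letter formula is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$. By Wilkie's theorem [25], every subset of $\mathbb R$ definable in this structure is a finite union of points and intervals. The set $\{\theta:R_S(Z^\theta)=176\}=\{1,2,3,\dots\}$ is not such a union. ∎

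## 6. Linear sources: proof of Theorem 3

A broadcast problem without states has an associated source that is linear over $\mathbb F_2$.

**(a)** We use sofic approximations, following Kühne and Yashfe [13]. Kharlampovich [26] constructed a finitely presented solvable group with undecidable word problem. Given a word $w$ in its generators, take the equations $g\bar g=1$, the relations of the group, and
$$p_1(w+1)q_1+p_2(w+1)q_2=1,\tag{15}$$
where $p_1,q_1,p_2,q_2$ are new unknowns.

If $w$ is trivial in the group, any assignment of error $\eta$ has $w\approx1$, with a constant depending on $w$. Then (15) gives $0\approx1$. So the error is bounded away from zero, and Theorem 6(b) gives $R_S>R_0$.

Suppose $w$ is nontrivial. Solvable groups are amenable, hence sofic. Thus there are permutations of $n$ points, for a sequence $n\to\infty$, such that each relation fails at $o(n)$ points and $w$ fixes $o(n)$ points. The relations then hold up to rank $o(n)$. Also,
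$$\operatorname{rk}(w+1)=n-\#\{\text{cycles of }w\}\ge n/2-o(n).$$
Every matrix of rank at most $\operatorname{rk}(w+1)$ has the form $p(w+1)q$. So (15) can also be solved up to rank $o(n)$, and Theorem 6(a) gives $R_S=R_0$.

Deciding whether $R_S\le R_0$ would therefore solve the word problem.

**(b)** We use the non-Fano configuration, as in network and index coding [27, 28]. Let $X=(x_1,x_2,x_3,y_1,y_2,y_3,z)\in\mathbb F^7$. Writing "knows $\to$ wants", the seven receivers are
$$(x_2,x_3)\to y_1,\qquad(x_1,x_3)\to y_2,\qquad(x_1,x_2)\to y_3,$$
$$(x_2,y_2)\to z,\qquad(x_3,y_3)\to z,\qquad(z,y_1)\to x_1,\qquad(y_1,y_2,y_3)\to(x_1,x_2,x_3).$$
Here $d=7$ and $t=9$. On a good set, $x=(x_1,x_2,x_3)$ determines the point. So good sets have at most $2^{3n}$ elements.

Embed $\mathbb Z_{2^n-1}$ in $\mathbb F^n$ as a set. Using its addition, put $z=x_1+x_2+x_3$ and $y_i=z-x_i$. Since 2 is invertible modulo $2^n-1$, this gives a good set of size $(2^n-1)^3$. Proposition 5 yields $R_S=9+7-3=13$.

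Suppose linear discussions attain $C_S$ at rates approaching 13. For a linear discussion, $X$ given $W=w$ is uniform on a coset of a subspace $\Lambda$. Then $\Theta(w)$ is $\dim\Lambda$ minus the sum of the defects. By (5) and (D2), there are good subspaces of dimension $3n-o(n)$.

On such a subspace, each wanted quantity is a linear function of what its receiver knows. Use the first four receivers to extend the $y_i$ and $z$ to linear functions of all $x\in\mathbb F^{3n}$. Then $y_i$ has no $x_i$ term. All seven identities hold up to rank $o(n)$, which we denote by $\approx$.

Write $z=\sum_iC_ix_i$. Comparing coefficients of $x_i$ for receivers 4 and 5 gives matrices $E_i$ with
$$z+C_ix_i\approx E_iy_i\tag{16}$$
for $i=2,3$. Receiver 6 gives $x_1\approx Dz+Ey_1$. Hence $DC_1\approx1$, and so $C_1D\approx1$. Multiplying receiver 6's identity by $C_1$ gives (16) for $i=1$ as well.

Adding the three identities (16) in characteristic 2 gives $\sum_iE_iy_i\approx0$. By receiver 7, the map $x\mapsto(y_1,y_2,y_3)$ has rank $3n-o(n)$, so every $E_i\approx0$. Now (16) gives $z\approx C_2x_2$, so $C_1\approx0$. This contradicts $DC_1\approx1$. ∎

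## 7. Hypergraphical sources: proof of Theorem 4

*Achievability.* Csiszár and Narayan [2] show the following. If $\sum_{i\in B}\rho_i\ge H(Z_B|Z_{V\setminus B})$ for all $B\not\supseteq A$, then the users in $A$ can attain omniscience at rates $(\rho_i)$. They can then extract a key of rate $H(Z_V)-\sum_i\rho_i$.

Apply this after keeping only a fraction $x_e/H(X_e)$ of the samples of each edge. For the reduced source, $H(Z_B|Z_{V\setminus B})=\sum_{e\subseteq B}x_e$. Irrational fractions are handled by approximation from below.

*Converse.* Treat each $U_i$ as an extra edge $\{i\}$. List the independent variables $X_e^n$ and $U_i$ as $\xi_1,\xi_2,\dots$, in any fixed order. Define
$$a_j=I(\xi_j;K,F\,|\,\xi_1,\dots,\xi_{j-1}),\qquad b_i=\sum_{l\text{ sent by }i}H(F_l|F^{l-1}).$$
Then $b_i\le nr_i+o(n)$ and $\sum_ib_i=H(F)$. The chain rule gives
$$\sum_ja_j=H(K,F)-o(n)=\sum_ib_i+nr_K+o(n).\tag{17}$$

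Fix $B\not\supseteq A$. Let $\mathcal J$ index the variables seen only by users in $B$, and let $\xi'$ collect the other variables. The $\xi_j$ are independent, so for $j\in\mathcal J$, adding $\xi'$ to the conditioning in $a_j$ cannot decrease it. Hence
$$\sum_{j\in\mathcal J}a_j\le I(\xi_{\mathcal J};K,F|\xi')\le H(F|\xi')+o(n)\le\sum_{i\in B}b_i+o(n).\tag{18}$$
The second inequality holds because a user in $A\setminus B$ recovers $K$ from $(\xi',F)$. The third holds because messages sent from outside $B$ are determined by $\xi'$ and the earlier messages.

Let $a_e$ and $a_{U_i}$ denote the terms belonging to $X_e^n$ and $U_i$. Put
$$x_e=a_e/n,\qquad\rho_i=(b_i-a_{U_i})/n.$$
Then $0\le x_e\le H(X_e)$ and $\rho_i\le r_i+o(1)$. Taking $B=\{i\}$ in (18) gives $\rho_i\ge-o(1)$. Along a convergent subsequence, (17) and (18) become the inequalities of the theorem.

*Size of the program.* Fix $j\in A$ and consider the constraints with $j\notin B$. By the max-flow min-cut theorem, they hold exactly when the weight $x_e$ of each edge avoiding $j$ can be split among its vertices so that every $i$ receives at most $\rho_i$. Expressing this for all $j\in A$ takes polynomially many variables and constraints. ∎

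In particular, for $A=V$, the rate $R_S$ is the least omniscience rate among the fractionally reduced sources that retain the secrecy capacity. This is the formula conjectured in [9].

## 8. Remaining questions

Theorems 1, 2 and 3(a) hold for any fixed number of users at least eight, since extra listeners do not affect Proposition 5. We do not settle the cases of three to seven users. For linear sources we have shown that the exact threshold problem is undecidable. Whether $R_S$ can be approximated for linear sources remains open, because Section 4 uses a private state.
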